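\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\cR}{\check{R}}
\newcommand{\ot}{\otimes}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\secref}[1]{\S\,\ref{#1}}
\DeclareMathOperator{\re}{Re}
\newcommand{\tile}[1]{\begin{tikzpicture}[scale=0.55,baseline=-2pt]
\draw[dotted] (0,0)--(1.3,-0.8)--(2.6,0)--(1.3,0.8)--cycle; #1
\end{tikzpicture}}
\newcommand{\arcL}{\draw[thick,blue] (0.65,-0.4) to[out=58,in=-58] (0.65,0.4);}
\newcommand{\arcR}{\draw[thick,blue] (1.95,-0.4) to[out=122,in=-122] (1.95,0.4);}
\newcommand{\arcB}{\draw[thick,blue] (0.65,-0.4) to[out=58,in=122] (1.95,-0.4);}
\newcommand{\arcT}{\draw[thick,blue] (0.65,0.4) to[out=-58,in=-122] (1.95,0.4);}
\newcommand{\arcS}{\draw[thick,blue] (0.65,-0.4) to[out=58,in=-122] (1.95,0.4);}
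\numberwithin{equation}{section}

\title{Discrete holomorphicity and non-local currents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikhlef, Weston, Wheeler and Zinn-Justin identified the discretely holomorphic observables of the dense and dilute Temperley--Lieb loop models with non-local currents of $U_q(A_1^{(1)})$ and $U_q(A_2^{(2)})$, and the bulk and boundary Cauchy--Riemann relations with conservation laws. We give a short proof of their result, on general rhombic tilings. It rests on one formula, for the phase of a current as its insertion point moves around a rhombus. This formula converts the tail of the current into a winding angle, for both models and all generators at once. It also reduces the intertwining relations to a few lines of trigonometry.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

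A function on the edges of a planar tiling is called discretely holomorphic if its contour sum around each tile vanishes. This is a lattice form of half of the Cauchy--Riemann (CR) equations. In loop models such functions are obtained by weighting an open path by a phase proportional to its winding. They are central to Smirnov's work on the Ising model~\cite{Smirnov} and to the computation of the connective constant of the honeycomb lattice~\cite{DCS}. For the dense and dilute Temperley--Lieb models they were studied in~\cite{RC,IC}, where the CR relation was found to select the integrable weights. Boundary versions followed in~\cite{Ikhlef,dGLR}.

Ikhlef, Weston, Wheeler and Zinn-Justin~\cite{IWWZ} explained this coincidence by means of the non-local currents of Bernard and Felder~\cite{BF}. Such a current is a generator of a quantized affine algebra, inserted on an edge of a vertex model and joined to the boundary by a tail. Their result has three parts, each of which concerns both the dense and the dilute model.
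\begin{itemize}
\item[(A)] The expectation values of the currents of $E_0,E_1,\bar E_0,\bar E_1$ are, up to explicit factors, the loop observables and their conjugates. Current conservation at a rhombus is the CR relation around it.
\item[(B)] The currents of $E_1,\bar E_1$ are conserved for all loop weights. Those of $E_0,\bar E_0$ are conserved, as operators, precisely for the integrable weights.
\item[(C)] At a reflecting boundary, conservation of the coideal generators $Q,\bar Q$ is the boundary CR relation. It holds for the diagonal integrable boundary weights.
\end{itemize}
In~\cite{IWWZ}, (A) is obtained by counting the crossings of the tail with the open path. The count is made separately for each model, generator and direction of edge, and then adapted to the light-cone lattice. Part (B) is a check on $4\times4$ and $9\times9$ matrices, left to the reader.

Later work has developed both sides of the correspondence. On the loop side, the CR relation has been solved on rhombi in~\cite{Glazman} and shown to imply the Yang--Baxter equation in~\cite{AB}. Ikhlef and Weston~\cite{IW} studied the six-vertex currents as fields with spin, including the effect of winding the tail around the insertion. Fendley~\cite{Fendley} gave a general construction of conserved currents which starts from a braided tensor category and works with fusion diagrams and heights.

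Our proof starts from the remark that the spectral parameter of an edge and the flux across the tail enter the current only through one angle $\Theta$. Around a rhombus, $\Theta$ obeys a formula in which the four sides play the same role. It follows that when the insertion slides along an arc, $\Theta$ changes by the turning angle of the arc. Sliding along the whole open path proves (A), with no crossings to count. Sliding inside one rhombus pairs off the terms of the intertwining relation and proves (B). Part (C) then comes down to one scalar equation per model. Apart from the definitions, the only outside input is the fact that a simple closed plane curve turns by $\pm2\pi$~\cite{Hopf}.

Several ingredients have older sources. The passage from loops to arrows is that of Baxter, Kelland and Wu~\cite{BKW}. The link between windings and heights is familiar from dimers~\cite{KPW}, and the interplay of the tail with the spin appears in~\cite{IW,Fendley}. Grouping terms by prolonging a path through a tile is the method of~\cite{IC,DCS}. The treatment of the composite generator in \secref{sec:bdilute} is the argument of~\cite{IWWZ} in operator form.

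The currents are defined in \secref{sec:vertex}, which also contains the formula for $\Theta$. In \secref{sec:loop} we introduce the loop models and the slide. We prove (A) and (B) in \secref{sec:bulk}, and (C) in \secref{sec:boundary}. Some final comments make up \secref{sec:conclusion}.

\section{Vertex models and non-local currents}
\label{sec:vertex}

\subsection{Vertex models on rhombic tilings}
Let $\Omega$ be a polygon tiled by rhombi with unit sides, none of them vertical. We orient each edge $e$ from left to right and write $\theta_e\in(-\pi/2,\pi/2)$ for its angle with the horizontal. A \emph{row} is a path of edges followed from left to right. We assume that $\partial\Omega$ consists of a bottom row and a top row, both starting at the leftmost vertex $O$. Every vertex is then reached from $O$ by a row.

An edge has a state $\sigma=1,0,-1$, also written $\up,0,\dn$, according as it is crossed by an upward arrow, no arrow, or a downward arrow. These states span $V=\mathbb C^3$. A rhombus is an operator $\cR$ on $V\ot V$, from its two lower sides to its two upper sides, which conserves the sum of the states. Sweeping $\Omega$ from bottom to top expresses the state sum as a matrix element of a product of such operators.

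The edges of $\partial\Omega$ are empty, except for one or two \emph{defects} $a,b$, whose states are summed over. We take $a$ to be the first defect on the bottom row. The brackets $\aver{\cdots}$ denote state sums. We do not divide by the partition function, since all our relations are homogeneous.

\subsection{Currents}
Fix a real parameter $\nu$. Each generator $X$ is described by a charge $m$ and an exponent $\mu$. We put $\eps=\operatorname{sign}m$, $s=-\mu-m\nu$ and $p=1-s$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc}
X & m & \mu & s & p\\ \hline
E_0\ \text{(dense)} & 2 & 2\nu-1 & 1-4\nu & 4\nu\\
E_0\ \text{(dilute)} & 1 & \frac\nu2-\frac14 & \frac14-\frac{3\nu}2 & \frac34+\frac{3\nu}2\\
E_1\ \text{(both models)} & -2 & 2\nu-1 & 1 & 0
\end{array}
\]
On an edge of angle $\theta$, the generator and its tail operator act by
\begin{equation}\label{eq:X}
X_\theta\ket\sigma=e^{i(1+\mu)\theta}\,e^{-i\pi\mu(\sigma-\eps)/m}\,\ket{\sigma-m},
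\qquad
T\ket\sigma=e^{-2\pi i\mu\sigma/m}\,\ket\sigma ,
\end{equation}
where a state outside $\{0,\pm1\}$ is zero. These are the evaluation representations used in~\cite{IWWZ}. Indeed, in the dense case, with $q=e^{i\pi(2\nu-1)}$ and $z=e^{2i\nu\theta}$, they read
\[
E_0=z\ket\dn\bra\up,\qquad E_1=z\ket\up\bra\dn,\qquad T_0=q^{-\sigma},\qquad T_1=q^{\sigma},
\]
which is $U_q(A_1^{(1)})$ acting on the span of $\up,\dn$. In the dilute case, with $q=e^{i\pi(\nu/2-1/4)}$, $z=e^{i(3/4+3\nu/2)\theta}$ and $z^\ell=e^{i\nu\theta}$, they read
\[
E_0=z^{1-\ell}\bigl(\ket0\bra\up+q\ket\dn\bra0\bigr),\qquad E_1=z^{2\ell}\ket\up\bra\dn,\qquad T_0=q^{-2\sigma},\qquad T_1=q^{4\sigma},
\]
which is $U_q(A_2^{(2)})$, with a constant factor $(q+q^{-1})^{1/2}$ omitted from $E_0$.

The generator $\bar X$ is obtained from $X$ by reversing all arrows and taking complex conjugates. This operation fixes $T$, and it will fix all our tiles. Statements about $\bar X$ are therefore the conjugates of those about $X$, and need no separate proof.

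The \emph{current} $j(e)$ is the insertion of $T\ot\cdots\ot T\ot X_{\theta_e}\ot1\ot\cdots\ot1$ on a row from $O$ through $e$, with $X$ acting on $e$. We write $j_0,j_1$ for the currents of $E_0,E_1$. The part of the row before $e$ is the \emph{tail}. In a configuration with this insertion, $e$ has a state $\sigma$ seen from below and the state $\sigma-m$ seen from above. If $N$ is the sum of the states on the tail, then by~\eqref{eq:X} the insertion has weight
\begin{equation}\label{eq:Theta}
e^{i\theta_e}\,e^{i\mu\Theta},\qquad
\Theta:=\theta_e-\frac{2\pi}{m}\Bigl(N+\frac{\sigma-\eps}{2}\Bigr).
\end{equation}
The number $N$ does not depend on the choice of tail, because two tails lie to the left of $e$ and arrows are conserved between them.

Label the sides of a rhombus counterclockwise, starting at the lower left:
\[
\begin{tikzpicture}[baseline=-2pt]
\draw (0,0)--(1.3,-0.8)--(2.6,0)--(1.3,0.8)--cycle;
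\draw[dashed] (-1.8,0) node[left] {$O$} -- (0,0);
\node at (0.55,0) {$\alpha$};
\node at (0.45,-0.62) {$e_1$}; \node at (2.15,-0.62) {$e_2$};
\node at (2.15,0.62) {$e_3$}; \node at (0.45,0.62) {$e_4$};
\end{tikzpicture}
\]
The current is \emph{conserved} there if $j(e_1)+j(e_2)=j(e_3)+j(e_4)$. As an operator identity this is Jimbo's intertwining relation~\cite{Jimbo},
\begin{equation}\label{eq:intertwine}
\cR\,(X\ot1+T\ot X)=(X\ot1+T\ot X)\,\cR ,
\end{equation}
where each $X$ carries the angle of its own edge.

\subsection{Moving the insertion around a rhombus}
Let $\beta_k$ be the direction of $e_k$ when the rhombus is traversed counterclockwise. Thus $\beta_k=\theta_{e_k}$ for $k=1,2$, and $\beta_k=\theta_{e_k}+\pi$ for $k=3,4$. Fix the states of all edges as seen from outside the rhombus. Let $f_k\in\{0,\pm1\}$ be the flux entering through $e_k$, and suppose that $f_1+\dots+f_4=m$. Write $\Theta_k$ for the value of $\Theta$ when the insertion is on $e_k$.

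Take all four tails through the left corner, and let $N_0$ be the sum of the states up to that corner. Then
\begin{align*}
\sigma&=f_k, & N&=N_0+\textstyle\sum_{i<k}f_i &&(k=1,2),\\
\sigma&=m-f_k, & N&=N_0-\textstyle\sum_{i>k}f_i=N_0-m+\sum_{i\le k}f_i &&(k=3,4).
\end{align*}
Substituting in~\eqref{eq:Theta} gives the same expression in all four cases:
\begin{equation}\label{eq:key}
\boxed{\ \Theta_k=\beta_k-\frac{2\pi}{m}\Bigl(f_1+\dots+f_{k-1}+\frac{f_k}{2}\Bigr)+\text{const}\ }
\end{equation}
with a constant independent of $k$. If we set $\beta_{k+4}=\beta_k+2\pi$ and $f_{k+4}=f_k$, the right-hand side has period $4$ in $k$. We may therefore relabel the sides cyclically whenever we use~\eqref{eq:key}.

\section{From arrows to loops}
\label{sec:loop}

\subsection{Tiles and loop weights}
A loop configuration places on each rhombus a \emph{picture} made of at most two disjoint arcs. The arcs meet the sides orthogonally at their midpoints, and must match from one rhombus to the next. There are nine pictures, and we allow them arbitrary real weights, which may depend on the rhombus.

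The operator $\cR$ is the weighted sum of all oriented pictures, with a factor $e^{i\nu\delta}$ for each arc that turns through the angle $\delta$, counted positively to the left. For $j<k$, an arc from $e_j$ to $e_k$ has
\begin{equation}\label{eq:turn}
\delta=\beta_k-\beta_j-\pi .
\end{equation}
In particular, an arc from $e_k$ to $e_{k+1}$ around a corner of angle $\omega$ has $\delta=-\omega$.

For the boundary of the dense model, we also let some arcs around corners carry a \emph{blob}. A blob gives an extra factor $e^{i\nu\xi}$ on a right turn and $e^{-i\nu\xi}$ on a left turn, with $\xi$ real. For an oriented strand, let $n$ be the number of blobs on right turns minus the number on left turns.

A closed loop turns by $\pm2\pi$. Its two orientations therefore add up to $2\cos\nu(2\pi-n\xi)$, with $n$ counted clockwise. Without blobs this is $\tau=2\cos2\pi\nu$. The weight $W(C)$ of an unoriented configuration $C$ is the product of its picture weights and loop weights.

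A \emph{bulk tile} has no blob, and its weights are invariant under a half-turn:
\[
\begin{array}{cccccc}
\tile{} & \tile{\arcS} & \tile{\arcL} & \tile{\arcB} & \tile{\arcL\arcR} & \tile{\arcB\arcT}\\[3mm]
t & v & u(\alpha) & u(\pi-\alpha) & w(\alpha) & w(\pi-\alpha)
\end{array}
\]
Both arcs joining opposite sides have weight $v$, and the argument of $u$ or $w$ is the angle of the corner that is cut off. This is the dilute model. The dense model has $t=u=v=0$.

\subsection{Boundary conditions}
Since the weights may vary from one rhombus to another, boundary conditions need no separate formalism. The first domain of~\cite{IWWZ} is a parallelogram whose boundary edges are empty or paired by U-turns. We obtain it by adding a layer of rhombi, each with a single allowed picture, which carry the U-turns and prolong the defects without turning. The second is the light-cone lattice, which is bordered by triangles. We obtain it by completing each triangle to a rhombus with two empty sides, and padding the left and right ends with empty rhombi.

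\subsection{Sliding the insertion along an arc}
Consider two oriented configurations which agree outside a rhombus. The second is a \emph{slide} of the first from $e_j$ to $e_k$ if the insertion has moved from $e_j$ to $e_k$, and an arc joining these sides has been created (for $m=1$) or reversed (for $m=\pm2$), with no other change.

In a slide $f_j+f_k=m$. The other two sides are empty, or are joined by an arc that does not cross the first one. So the sides strictly between $e_j$ and $e_k$ carry zero total flux. For $j<k$, formula~\eqref{eq:key} now gives $\Theta_k-\Theta_j=\beta_k-\beta_j-\pi$. Comparing with~\eqref{eq:turn}, we find
\begin{equation}\label{eq:slide}
\Theta_k-\Theta_j=\delta,
\end{equation}
where $\delta$ is the turning angle of the arc from $e_j$ to $e_k$. Both sides are antisymmetric in $j,k$, so this holds for $j>k$ as well.

\section{Currents and holomorphicity in the bulk}
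\label{sec:bulk}

\subsection{Loop observables associated to the currents}
Let $\Omega$ have $|m|$ defects, and expand $\aver{j(e)}$ over oriented loop configurations. Exactly $|m|$ strands end at the insertion. They all point towards it if $m>0$, and all away from it if $m<0$, so their other ends are the defects. Hence the underlying configuration $C$ consists of closed loops and one open path. This path goes from $a$ to $e$ if $m=1$, and from $a$ to $b$ through $e$ if $m=\pm2$. Conversely, such a $C$ determines the oriented configuration up to the orientations of its closed loops.

Let $\vartheta(C)$ be the winding of the path from $a$ to $e$. Let $n(C)$ be the total signed number of blobs on the $|m|$ strands, each followed from its defect to $e$. For $m=\pm2$, let $\Delta$ be the winding of the whole path from $a$ to $b$. It does not depend on $C$, as one sees by closing the path with a fixed curve outside $\Omega$. The strand from $b$ to $e$ then has winding $\vartheta(C)-\Delta$. For $m=1$ put $\Delta=0$. In all cases the arcs of the open path contribute the phase
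\[
e^{im\nu\vartheta(C)}\,e^{-i\eps\nu\Delta}\,e^{i\eps\nu n(C)\xi}.
\]

It remains to find $\Theta$. Start with the insertion on $a$, and the tail along the bottom row. There $N=0$ and $\sigma=\eps$, so $\Theta=\theta_a$. Now slide the insertion along the path until it reaches $e$. By~\eqref{eq:slide},
\[
\Theta=\theta_a+\vartheta(C).
\]
We insert this in~\eqref{eq:Theta}, sum over the orientations of the closed loops, and use $\mu+m\nu=-s$. The result is that, \emph{for arbitrary weights,}
\begin{equation}\label{eq:A}
\aver{j(e)}=c\,e^{i\theta_e}\phi(e),\qquad
\phi(e):=\sum_C W(C)\,e^{-is\vartheta(C)}\,e^{i\eps\nu n(C)\xi},
\end{equation}
\emph{with the constant $c=e^{i(\mu\theta_a-\eps\nu\Delta)}$.} For the three lines of the table, $\phi$ is the observable $\phi_0$ of the dense model, the observable $\phi_0$ of the dilute model, and the flux observable $\phi_1$. The sides of a rhombus, taken counterclockwise, are the vectors $\delta z_k=e^{i\beta_k}$. Therefore
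\begin{equation}\label{eq:CR}
\aver{j(e_1)+j(e_2)-j(e_3)-j(e_4)}=c\sum_{k=1}^4\phi(e_k)\,\delta z_k ,
\end{equation}
so that \emph{current conservation and the CR relation are the same equation.} This proves (A).

\subsection{The intertwining relation and the generator \texorpdfstring{$E_1$}{E1}}
\label{sec:E1}
Consider a rhombus without blobs. The matrix elements of the difference of the two sides of~\eqref{eq:intertwine} are labelled by the fluxes $f=(f_1,\dots,f_4)$ of sum $m$. Each is a sum of terms, one for each choice of a side $e_k$ for the insertion and of a compatible oriented picture. A term is the product of the picture weight, the arc factors $e^{i\nu\delta}$, and
\[
\chi_k:=e^{i\beta_k+i\mu\Theta_k}.
\]
By~\eqref{eq:turn} and~\eqref{eq:slide}, a slide with turning angle $\delta$ multiplies $\chi$ by $-e^{i(1+\mu)\delta}$. It multiplies the arc factors by $e^{im\nu\delta}$. So, apart from the picture weight,
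\begin{equation}\label{eq:ratio}
\text{a slide multiplies a term by }-e^{ip\delta}.
\end{equation}

For $E_1$ we have $p=0$. The insertion always lies at one end of an arc, and sliding it to the other end preserves the unoriented picture. The terms thus cancel in pairs: \emph{the current of $E_1$ is conserved for all weights.}

For $E_0$ we consider a bulk tile. After a cyclic relabelling of the sides, let $\omega$ be the angle between $e_1$ and $e_2$, and put $\omega'=\pi-\omega$. Both $\omega=\alpha$ and $\omega=\pi-\alpha$ occur.

\subsection{The generator \texorpdfstring{$E_0$}{E0} in the dense model}
All sides are occupied, so we may take $f=(1,1,1,-1)$. Two terms have the insertion on $e_2$. One has the arcs $e_1\to e_2$ and $e_3\to e_4$, each turning by $-\omega$. The other has $e_3\to e_2$ and $e_1\to e_4$, each turning by $\omega'$. The only other terms are their slides to $e_1$ and $e_3$ respectively. Since $p=4\nu$, the matrix element is $\chi_2$ times
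\[
w(\omega)e^{-2i\nu\omega}(1-e^{4i\nu\omega})+w(\omega')e^{2i\nu\omega'}(1-e^{-4i\nu\omega'})
=2i\bigl[w(\omega')\sin2\nu\omega'-w(\omega)\sin2\nu\omega\bigr].
\]
Hence \emph{the current of $E_0$ is conserved for the six-vertex weights}
\begin{equation}\label{eq:dense}
w(\omega)=\sin2\nu(\pi-\omega),
\end{equation}
\emph{and, unless both of these vanish, only for their multiples.}

\subsection{The generator \texorpdfstring{$E_0$}{E0} in the dilute model}
Put $\lambda=\pi(2\nu+1)/4$, so that $p\pi=3\lambda$ and $q=e^{i\pi\mu}=-ie^{i\lambda}$. Either one side or three sides have non-zero flux.

If $f=(1,0,0,0)$, the terms are the empty picture with the insertion on $e_1$, and its three slides. By~\eqref{eq:ratio}, their sum vanishes if and only if
\begin{equation}\label{eq:one}
t=v+u(\omega)e^{-ip\omega}+u(\omega')e^{ip\omega'} .
\end{equation}

Otherwise we may assume that $f_4=0$. For each $k\le3$ with $f_k=1$, there is one term with the insertion on $e_k$ and an arc joining the other two occupied sides. The remaining terms have the insertion on $e_4$, and are the slides of these from $e_1$ or $e_3$. The matrix element is therefore the sum of those $A_k$ for which $f_k=1$, where
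\begin{gather*}
A_1=\chi_1\,e^{-i\nu f_2\omega'}\bigl[u(\omega')-w(\omega')e^{ip\omega'}\bigr],\qquad A_2=\chi_2\,v,\\
A_3=\chi_3\,e^{i\nu f_2\omega}\bigl[u(\omega)-w(\omega)e^{-ip\omega}\bigr].
\end{gather*}
From~\eqref{eq:key} we have $\chi_1=\chi_2\,e^{-i(1+\mu)\omega'}q^{f_1+f_2}$ and $\chi_3=\chi_2\,e^{i(1+\mu)\omega}q^{-f_2-f_3}$. Write $S_\pm(\omega)=u(\omega)e^{\pm ip\omega}-w(\omega)$, and recall that $p=1+\mu+\nu$ and $q^2=-e^{2i\lambda}$. The three matrix elements, divided by $\chi_2$, are
\begin{align*}
f&=(1,1,-1,0): && v-e^{2i\lambda}S_-(\omega'),\\
f&=(-1,1,1,0): && v-e^{-2i\lambda}S_+(\omega),\\
f&=(1,-1,1,0): && e^{2i\nu\omega'}S_-(\omega')+e^{-2i\nu\omega}S_+(\omega).
\end{align*}
The first two vanish for both values of $\omega$ if and only if $S_\pm(\omega)=v\,e^{\pm2i\lambda}$. The third is then a multiple of $e^{2\pi i\nu-4i\lambda}+1=0$. Taking imaginary and real parts, we are left with
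\begin{equation}\label{eq:three}
u(\omega)\sin p\omega=v\sin2\lambda,\qquad w(\omega)=u(\omega)\cos p\omega-v\cos2\lambda .
\end{equation}
If $\sin p\omega\,\sin p\omega'\ne0$, equations~\eqref{eq:three} and~\eqref{eq:one} determine $u,w,t$ from $v$. For all angles they are solved by
\begin{equation}\label{eq:dilute}
\begin{aligned}
v&=\sin p\omega\,\sin p\omega', & u(\omega)&=\sin2\lambda\,\sin p\omega',\\
t&=v+\sin2\lambda\,\sin3\lambda, & w(\omega)&=\sin(2\lambda-p\omega)\,\sin p\omega'.
\end{aligned}
\end{equation}
For~\eqref{eq:one}, use $e^{-ix}\sin y+e^{iy}\sin x=\sin(x+y)$ with $x=p\omega$ and $y=p\omega'$. These are Nienhuis's loop weights for the Izergin--Korepin model~\cite{Nienhuis}. Thus \emph{the current of $E_0$ is conserved for the weights~\eqref{eq:dilute}, and, if $\sin p\omega\,\sin p\omega'\neq0$, only for their multiples.}

This completes the proof of (B). By~\eqref{eq:CR}, $\phi_0$ and $\phi_1$ satisfy the CR relation at every integrable bulk tile, whatever the weights elsewhere. As~\eqref{eq:intertwine} is an identity of matrices, the relation between the currents also holds inside any other correlation function.

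\section{Currents and holomorphicity at the boundary}
\label{sec:boundary}

\subsection{The boundary tile}
As in~\cite{IWWZ}, we consider the left boundary of the light-cone lattice. A boundary tile is a rhombus whose right sides $e_-=e_2$ and $e_+=e_3$ have angles $\alpha/2$ and $-\alpha/2$. Its left sides, and a row from $O$ to its left corner, are forced to be empty. It has two pictures: the empty one, of weight $\rho$, and the arc joining $e_-$ to $e_+$, of weight $\kappa$. In the basis $\up,0,\dn$ it acts from $e_-$ to $e_+$ by
\[
K=\operatorname{diag}\bigl(\kappa\,e^{-i\nu(\alpha-\xi)},\ \rho,\ \kappa\,e^{i\nu(\alpha-\xi)}\bigr).
\]
The dense model has $\rho=0$, $\kappa=1$ and a blob. The dilute model has no blobs, so $\xi=0$.

The tails of $e_\pm$ act trivially, so a current on these edges is simply a matrix. An element $Q$ is \emph{conserved at the boundary} if $Q(e_-)=Q(e_+)$, that is,
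\begin{equation}\label{eq:K}
K\,Q_{\alpha/2}=Q_{-\alpha/2}\,K .
\end{equation}
The conjugate equation is the conservation of $\bar Q$. The \emph{boundary CR relation} for a function $\psi$ is
\begin{equation}\label{eq:bCR}
\re\,I(\psi)=0,\qquad I(\psi):=e^{i\alpha/2}\psi(e_-)-e^{-i\alpha/2}\psi(e_+).
\end{equation}

\subsection{The dense model}
For real $r$, the coideal generator is
\[
Q_\theta=E_1+r\bar E_0=(e^{2i\nu\theta}+re^{-2i\nu\theta})\,\ket\up\bra\dn .
\]
With $z=e^{-i\nu\alpha}$, equation~\eqref{eq:K} has a single non-trivial entry, namely
\begin{equation}\label{eq:Kdense}
e^{2i\nu\xi}\,(1+rz^2)=1+rz^{-2}.
\end{equation}
This is the integrable boundary weight of~\cite{IWWZ}. The generators $E_0$ and $E_1$ have the same $\mu$ and opposite $\eps$, so~\eqref{eq:A} gives
\[
\aver{Q(e)}=e^{i\nu\Delta}\Bigl[e^{i\mu\theta_a+i\theta_e}\phi_1(e)+r\,\overline{e^{i\mu\theta_a+i\theta_e}\phi_0(e)}\Bigr].
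\]
Hence, for every $\zeta\in\mathbb C$,
\begin{equation}\label{eq:Cdense}
\re\bigl[\zeta e^{-i\nu\Delta}\aver{Q(e_-)-Q(e_+)}\bigr]=\re\,I(\psi_\zeta),\qquad
\psi_\zeta:=e^{i\mu\theta_a}(\zeta\phi_1+r\bar\zeta\phi_0).
\end{equation}
So \emph{the conservation law $\aver{Q(e_-)}=\aver{Q(e_+)}$ is equivalent to the boundary CR relations for $\psi_1$ and $\psi_i$, and these hold under~\eqref{eq:Kdense}.} In~\cite{IWWZ} the defect has $\theta_a=\alpha/2$, and the relation for $\psi_1$ takes the form found there:
\[
\re\bigl[\psi(e_-)+e^{i(\pi-\alpha)}\psi(e_+)\bigr]=0,\qquad \psi=z^{-1}(\phi_1+r\phi_0).
\]

\subsection{The dilute model}
\label{sec:bdilute}
Here $\Omega$ has one defect $a$, and $\mu,s,p$ refer to $E_0$. The coideal generator is
\[
Q=P+r\bar E_0,\qquad P=E_1E_0-q^{-4}E_0E_1,\qquad r=\pm iq^{-1}.
\]
Put $\eta=rq^{-2}=\pm e^{-3i\lambda}$, so that $r\eta=-q^{-4}$. Then~\eqref{eq:X} gives
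\[
Q_\theta=e^{i\nu\theta}\bigl[q\,h(\theta)\ket\up\bra0+r\,h(-\theta)\ket0\bra\dn\bigr],
\qquad h(\theta)=e^{ip\theta}+\eta e^{-ip\theta}.
\]
Both non-trivial entries of~\eqref{eq:K} reduce to $\kappa\,h(\alpha/2)=\rho\,h(-\alpha/2)$. For the upper sign this reads
\begin{equation}\label{eq:Kdilute}
\kappa\cos\tfrac12(3\lambda+p\alpha)=\rho\cos\tfrac12(3\lambda-p\alpha),
\end{equation}
and for the lower sign the cosines become sines. Up to sign conventions, these are the integrable boundary weights of~\cite{YB,Ikhlef}.

We still have to express $P$ in terms of loops. On a row which crosses $\Omega$ through $e$, let $\mathbf E=\sum_{e'}j_1(e')$ be the total charge of $E_1$. The current of $P$ is
\[
j_P(e)=\mathbf E\,j_0(e)-q^{-4}j_0(e)\,\mathbf E .
\]
On $e=e_\pm$ this is just the matrix $P$. Indeed, the terms with $e'$ before $e$ vanish because those edges are empty, and the terms with $e'$ after $e$ cancel because $T_1E_0=q^{-4}E_0T_1$.

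By \secref{sec:E1}, $\mathbf E$ commutes with every tile. In the first term of $j_P$ we move it to the top row, which is empty, and obtain zero. In the second we move it to the bottom row, where it turns the state $\dn$ of $a$ into $\up$, with a factor $e^{2i\nu\theta_a}$. Thus, on every edge,
\[
\aver{j_P(e)}=r\eta\,e^{2i\nu\theta_a}\aver{j_0(e)} .
\]
Adding $r\overline{\aver{j_0(e)}}$ and using~\eqref{eq:A}, with $\mu+\nu=-s$, we find
\begin{equation}\label{eq:Cdilute}
\aver{Q(e_-)-Q(e_+)}=2r\eta^{1/2}e^{i\nu\theta_a}\,\re\,I(\psi),\qquad
\psi:=\eta^{1/2}e^{-is\theta_a}\phi_0 .
\end{equation}
So \emph{the conservation law for $Q$ is equivalent to the boundary CR relation for $\psi$, and this holds under~\eqref{eq:Kdilute}, or its sine version for the lower sign.} This completes the proof of (C).

\medskip
\noindent\emph{Remark:} A few constants differ from those printed in the February 2013 preprint of~\cite{IWWZ}. In the dilute model we have $\ell=4\nu/(3(2\nu+1))$. This solves the equation imposed there on $\ell$, and is twice the printed value. With $x=e^{-ip\alpha}$, the dilute weights printed there are $4i$ times~\eqref{eq:dilute}, except for the sign of $u_2=u(\pi-\alpha)$, which is forced by~\eqref{eq:three}. In the dilute $K$-matrix, $r$ should be replaced by $\eta^{-1}$. The weight of a loop with blobs needs no minus sign, since it must reduce to $\tau$. Finally, two positions of the dilute defect are summed over there, whereas~\eqref{eq:Cdilute} holds for each separately.

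\section{Conclusions}
\label{sec:conclusion}

The correspondence between currents and loop observables follows from~\eqref{eq:key}. The proof of~\eqref{eq:A} used neither the weights nor the value of $\mu$, so a loop observable of any spin is the expectation value of a current of the form~\eqref{eq:X}. The quantized affine algebra enters when one asks that this current be conserved.

As in~\cite{IWWZ}, we obtain one CR relation per rhombus, which is not enough to determine the observable. The Coulomb-gas description of the continuum limit proposed there is heuristic, and our argument says nothing about it.

\end{document}
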